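\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\pn}{\mathfrak{pe}(n)}
\newcommand{\cO}{\mathcal O}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\hU}{\widehat U}
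\newcommand{\hW}{\widehat W}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}

\title[A Harish-Chandra isomorphism for $\pn$]{A Harish-Chandra isomorphism and equivalences of blocks for periplectic Lie superalgebras $\pn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The enveloping algebra of the periplectic Lie superalgebra $\pn$ has trivial centre. We prove that, after adjoining entire functions of the Casimir elements of $\gl(n)$, its centre becomes the algebra of entire functions on $\C^n$ invariant under $\mf S_n\ltimes 2\Z^n$. As an application, we show that the centre of each block of category $\cO$ is the cohomology ring of a product of Grassmannians. We reduce every non-integral block of an arbitrary parabolic category $\cO^\fp$ to integral blocks of smaller rank. We classify the blocks of $\cO$ up to equivalence for all $n$.
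\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The representation theory of a reductive Lie algebra begins with the Harish-Chandra isomorphism. Central characters give the linkage principle, and by Soergel's work \cite{So} the action of the centre on projective modules governs the blocks of category $\cO$.

This tool has been missing for the periplectic Lie superalgebra
$$\g=\pn=\g_{-1}\oplus\g_0\oplus\g_1\cong \Lambda^2(\C^{n*})\oplus\gl(n)\oplus S^2(\C^n),$$
because the centre of $U(\g)$ consists of scalars; see \cite{Sc,Go}. Two substitutes are known. Gorelik \cite{Go} determined the centre for the derived subalgebra $[\g,\g]$; its augmentation ideal is nilpotent. Serganova \cite{Se} found a large centre in the quotient of the enveloping algebra by its radical; it acts only on modules killed by the radical. Neither decomposes the category of modules.

\subsection{}
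Blocks for $\pn$ have therefore been found one category at a time, by means of the fake Casimir element. This was done for finite-dimensional modules in \cite{Co1,B+1}, for the BGG category $\cO$ by Chen and Coulembier \cite{CC}, and for the parabolic categories $\cO^\fp$ by Chen and Peng \cite{CP2}.

For $\pe(2)$, the blocks of $\cO$ are also understood as categories. There are three up to equivalence \cite[Theorem 6.5]{CC}, and Kinley \cite{Ki} has decided which are Koszul. The non-integral one is equivalent to a block for $\pe(1)\oplus\pe(1)$, and a similar pattern was found for Grothendieck groups of $\pe(3)$ in \cite[Subsection 5.2]{CP2}. For $\gl(m|n)$, such reductions come from parabolic induction \cite{CMW}. That method is not available here, since $\pe(n_1)\oplus\pe(n_2)$ is not a Levi subalgebra of $\pe(n_1+n_2)$; see \cite[Remark 6.6]{CC}.

In this paper we construct the missing centre, establish the reduction in general, and combine the two to classify blocks up to equivalence.

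\subsection{}
Let $\h\subset\g_0$ be the standard Cartan subalgebra, $X=\Z^n\subset\h^*=\C^n$ the weight lattice, and $W=\mf S_n$ the Weyl group. We identify the centre $Z_0$ of $U(\g_0)$ with $\C[\h^*]^W$, using the usual $\rho$-shift. Let $\mc H$ be the algebra of entire functions on $\h^*$.

Let $\mc M$ be the category of $\g$-modules on which $Z_0$ acts locally finitely. It contains every $\g$-module of finite length. A function in $\mc H^W$ acts on each module in $\mc M$ through its Taylor expansions. We define $\hU$ to be the algebra of operators on the modules of $\mc M$ generated by $U(\g)$ and $\mc H^W$. We will see that
$$\hU\cong U(\g)\otimes_{Z_0}\mc H^W$$
as a vector space. A central element $z\in\hU$ acts on the Verma module $\Delta_\la$ of highest weight $\la-\rho$ by a scalar $\xi(z)(\la)$. Put $\hW:=W\ltimes 2X$. Our first main result is the following.

\begin{thmA}
The map $\xi$ is an isomorphism
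$$Z(\hU)\xrightarrow{\ \sim\ }\mc H^{\hW}.$$
That is, the centre of $\hU$ is the algebra of symmetric holomorphic functions of $(e^{\pi\ii\la_1},\dots,e^{\pi\ii\la_n})\in(\C^\times)^n$.
\end{thmA}

This explains why $U(\g)$ has no centre: a periodic polynomial is constant. Functions invariant under $W\ltimes X$ are central for elementary reasons, and they are constant on the set of integral weights. The content of Theorem~A lies in the period $2$.

For example, let $n=2$. Let $c$ span $\g_{-1}$, and let $b\in\g_1\cdot\mf{sl}(2)$ be the $\mf{sl}(2)$-invariant element with $bc+cb=(\la_1-\la_2)^2-1\in Z_0$. Then
$$(bc-cb)\,\frac{e^{\pi\ii\la_1}+e^{\pi\ii\la_2}}{(\la_1-\la_2)^2-1}$$
is central. Note that the fraction is an entire function.

\subsection{}
By the centre of a category we mean the algebra of endomorphisms of its identity functor. For $\chi\in\h^*/\hW=(\C^\times)^n/\mf S_n$, let $\mc M_\chi\subset\mc M$ consist of the modules with generalized central character $\chi$. The next theorem is a linkage principle for arbitrary modules. It also shows that no further central operators exist.

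\begin{thmB}
Every module in $\mc M$ is a direct sum of modules from the categories $\mc M_\chi$. The centre of $\mc M_\chi$ is the completed local ring of $(\C^\times)^n/\mf S_n$ at $\chi$. In particular, the $\mc M_\chi$ are the blocks of $\mc M$.
\end{thmB}

Given $\la\in\h^*$, let $\Gamma_1,\dots,\Gamma_r$ be the distinct cosets of $\Z$ in $\C$ which contain a coordinate of $\la$. Put $J_j=\{i\mid\la_i\in\Gamma_j\}$ and $n_j=|J_j|$. Write $n_j=p_j+q_j$, where $p_j$ and $q_j$ count the coordinates in the two cosets of $2\Z$ inside $\Gamma_j$. We call the multiset of unordered pairs $\{p_j,q_j\}$ the \emph{type} of $\la$. Let $\cO_\la$ be the block of $\cO$ containing $\Delta_\la$.

\begin{thmC}
For every $\la\in\h^*$, the algebra $Z(\hU)$ maps onto the centre of $\cO_\la$, and
$$Z(\cO_\la)\cong\bigotimes_{j=1}^r H^*\big(\Gr(p_j,n_j),\C\big).$$
\end{thmC}

\subsection{}
The sets $J_j$ determine a subalgebra $\fk=\pe(n_1)\oplus\dots\oplus\pe(n_r)$ of $\g$ containing $\h$. We write $\Delta'_\mu$ and $L'_\mu$ for its Verma and simple modules, where each factor carries its own $\rho$-shift. Let $\cO_{\la+X}$ be the category of modules in $\cO$ with weights in $\la+X$. As in \cite{CP2}, parabolic subalgebras are of the form $\fp=\fp_\oa\oplus\g_1$, with $\fp_\oa$ standard.

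\begin{thmD}
For every $\la\in\h^*$ there is an equivalence
$$\cO_{\la+X}(\g)\xrightarrow{\ \sim\ }\cO_{\la+X}(\fk)$$
which sends $\Delta_\mu$ to $\Delta'_\mu$ and $L_\mu$ to $L'_\mu$, and which commutes with translation functors. Whenever $\cO^\fp_{\la+X}(\g)\ne0$, it restricts to an equivalence $\cO^\fp_{\la+X}(\g)\cong\cO^{\fp\cap\fk}_{\la+X}(\fk)$.
\end{thmD}

Tensoring with a one-dimensional $\fk$-module makes all weights on the right-hand side integral. Hence every decomposition number for $\pn$ is a product of integral decomposition numbers for the $\pe(n_j)$. The integral numbers themselves are not computed in this paper.

\begin{thmE}
Two blocks $\cO_\la$ and $\cO_\mu$, possibly for different $n$, are equivalent as $\C$-linear categories if and only if $\la$ and $\mu$ have the same type.
\end{thmE}

Thus the number of blocks of $\cO$ for $\pn$, up to equivalence, is the coefficient of $t^n$ in
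$$\prod_{m\ge1}(1-t^m)^{-\lfloor m/2\rfloor-1}=1+t+3t^2+5t^3+11t^4+\cdots.$$
For $\gl(m|n)$ this number can be infinite \cite{CS}. Theorem~D and \cite{CC,Ki} also show that a block is Koszul if all pairs in its type are $\{1,0\}$ or $\{2,0\}$. So Koszul blocks exist for every $n$, which was left open in \cite{Ki}.

\subsection{}
To prove Theorem A we first construct central elements with meromorphic coefficients and then remove the poles. This general plan goes back to Kac \cite{Ka}. Here the poles are removed by a formula for the action of a central element on $M\otimes\C^{n|n}$, which carries regularity from a weight to all of its integral translates.

Theorem D is proved by splitting the action of the affine VW supercategory \cite{B+2,CP1} into $r$ commuting actions. Splitting an action according to eigenvalues and rescaling the intertwiners is a known technique; see \cite{BSW} for Heisenberg categories and \cite{NS} for the passage to electric KLR algebras. We then compare the actions for $\g$ and $\fk$ with the help of Coulembier's classification of tensor ideals \cite{Co2}.

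\subsection{}
Section \ref{Sect::pre} collects the known results that we use. Theorems A and B are proved in Section \ref{Sect::centre}, and Theorem C in Section \ref{Sect::centreO}. Section \ref{Sect::equiv} contains the proofs of Theorems D and E, except for a verification of relations which is carried out in Section \ref{Sect::app}.

\section{Preliminaries}\label{Sect::pre}

\subsection{Periplectic Lie superalgebra}
We realize $\g$ on $V=\C^{n|n}$ by the matrices
$$\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C.$$
The blocks $C,A,B$ give $\g_{-1},\g_0,\g_1$. Let $\g_0=\mf n^-\oplus\mf b_\oa$ be the standard decomposition and $\mf b=\mf b_\oa\oplus\g_1$. The weights of $V_\oa$ are $\ep_1,\dots,\ep_n$. We put
$$\rho=\sum_i(n-i)\ep_i,\qquad \omega=\sum_i\ep_i,\qquad S=\{0,2\}^n\subset X,$$
and write $U=U(\g)$ and $U_0=U(\g_0)$. The \emph{degree} of a weight vector is its eigenvalue for $d=\operatorname{diag}(1,\dots,1,-1,\dots,-1)$.

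We allow odd homomorphisms, so a module is isomorphic to its parity shift. Every module in $\mc M$ is then isomorphic to one whose parity is a fixed function of the generalized eigenvalue of $d$. All homomorphisms between such modules are even. In this way $\mc M$ and $\cO$ are abelian categories.

\subsection{Representations}
\subsubsection{The even part}
Let $M_\la$ be the Verma $\g_0$-module of highest weight $\la-\rho$. Let $L^\oa_\la$ be its simple quotient, and $I^\oa_\la$ the injective hull of $L^\oa_\la$ in the BGG category $\cO^\oa$. An element $p\in Z_0$ acts on $M_\la$ by $p(\la)$, and $\m_\la\subset Z_0$ denotes the corresponding maximal ideal. The weight $\la$ is \emph{anti-dominant} if $M_\la$ is simple. We write $W_\la$ for the stabilizer of $\la$, and $W^{[\la]}=\prod_j\mf S_{J_j}$ for its integral Weyl group.

\begin{lem}\label{lem::even}\leavevmode
\begin{enumerate}
\item \emph{(Kostant; see \cite{Ko,Ja})} The algebra $U_0$ is free over $Z_0$. For a finite-dimensional semisimple $\g_0$-module $E$, the $Z_0$-module $(E\otimes U_0)^{\g_0}$ is finitely generated, and $E\otimes-$ preserves local finiteness over $Z_0$.
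\item \emph{(See \cite{Ja})} The algebra $U_0/U_0\m_\la$ maps isomorphically onto the algebra of ad-finite endomorphisms of $M_\la$.
\item \emph{(\cite{BG})} If $B$ is a non-zero finitely generated Harish-Chandra bimodule over $U_0$, then $B\otimes_{U_0}M_\mu$ is a non-zero object of $\cO^\oa$ for some $\mu$.
\item \emph{(\cite{So})} Let $\nu$ be anti-dominant and let $\mathsf C$ be the coinvariant algebra of $W^{[\nu]}$. Then $I^\oa_\nu$ is projective and $Z_0$ maps onto $\End(I^\oa_\nu)$. Taylor expansion at $\nu$ identifies $\End(I^\oa_\nu)$ with $\mathsf C^{W_\nu}$.
\end{enumerate}
\end{lem}

A simple $\g$-module has a simple $\g_0$-quotient $N$, so it embeds in $\Coind_{\g_0}^\g N$. By part (1) it lies in $\mc M$. As $\mc M$ is closed under extensions, it contains all modules of finite length.

\subsubsection{The BGG category}
For a $\g_0$-module $N$, put
$$K(N)=\Ind_{\g_0\oplus\g_1}^\g N,\qquad K^\vee(N)=\Coind_{\g_0\oplus\g_{-1}}^\g N.$$
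Then $\Delta_\la=K(M_\la)$ and $\nabla_\la=K^\vee(M_\la^\vee)$ are the standard and costandard objects of the highest weight category $\cO$ \cite{CCC}. Let $L_\la$ be the simple quotient of $\Delta_\la$, with projective cover $P_\la$ and injective hull $I_\la$. The top degree part of $L_\la$ is $L^\oa_\la$. We have
$$(P_\nu:\Delta_\mu)=[\nabla_\mu:L_\nu],\qquad (I_\nu:\nabla_\mu)=[\Delta_\mu:L_\nu].$$

\begin{lem}\label{lem::known}\leavevmode
\begin{enumerate}
\item \emph{(\cite[Lemma 5.2]{CC})} We have $\ch\nabla_\la=\sum_{\kappa\in S}\ch\Delta_{\la-\kappa}$.
\item \emph{(\cite[Lemma 5.11]{CC}, \cite[Lemma 4.3]{CP2})} If $\nu_i-\nu_j\ne1$ for all $i<j$, then $K(L^\oa_\nu)=L_\nu$, and $[\Delta_\mu:L_\nu]=[M_\mu:L^\oa_\nu]$ for all $\mu$.
\item \emph{(\cite[Theorem 5.4]{CC})} We have $L_\mu\in\cO_\la$ if and only if $\mu\in W^{[\la]}\la+2X$.
\item For $w\in W$, the modules $\Delta_\la$ and $\Delta_{w\la}$ have the same annihilator in $U$.
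\end{enumerate}
\end{lem}

Part (4) holds because an element of $U$ acts on $K(N)=\Lambda(\g_{-1})\otimes N$ by a matrix over $U_0$ which does not depend on $N$.

We call $\nu$ \emph{deep} if $\nu_i-\nu_j\notin\Z_{\le1}$ for all $i<j$. For deep $\nu$, parts (1) and (2) give
\begin{equation}\label{Eq::deep}
[\Delta_\mu:L_\nu]=\delta_{\mu\nu},\qquad \ch P_\nu=\sum_{\kappa\in S}\ch\Delta_{\nu+\kappa}.
\end{equation}

We call $\la$ \emph{generic} if $\la_i-\la_j\notin\Z$ for all $i\ne j$. In that case all $\mu\in\la+X$ are deep and $\Delta_\mu=L_\mu$. The modules in $\cO_{\la+X}$ are semisimple over $\g_0$, and the $M_\mu$ with $\mu\in\la+X$ have distinct central characters. The blocks correspond to the cosets of $2X$, and $\End(P_\mu)=\C$.

\subsubsection{Translation functors}
The affine VW supercategory $s\mc W$ of \cite{B+2} is the strict monoidal supercategory with one generating object, generated by an even crossing $s$, an even dot $y$, an odd cap $\beta$ and an odd cup $\beta^*$. We indicate positions by subscripts and put $e=\beta^*\beta$. The defining relations are
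\begin{gather}
s^2=1,\quad s_1s_2s_1=s_2s_1s_2,\qquad \beta_1\beta_2^*=-1,\quad \beta_2\beta_1^*=1,\label{R1}\\
s_2\beta_1^*=s_1\beta_2^*,\quad s\beta^*=-\beta^*,\qquad y_2=sy_1s+s+e,\quad \beta y_2=\beta(y_1+1).\label{R2}
\end{gather}
They imply
\begin{equation}\label{R3}
\begin{gathered}
\beta s=\beta,\qquad \beta_1s_2=\beta_2s_1,\qquad y_2\beta^*=(y_1-1)\beta^*,\\
y_2s-sy_1=1+e,\qquad sy_2-y_1s=1-e.
\end{gathered}
\end{equation}
Omitting the dot gives the symmetric monoidal Brauer supercategory $s\mc B$.

By \cite{B+2}, $s\mc W$ acts on $\g$-modules through the functor $-\otimes V$. Here $s$ is the super flip and $\beta$ is the invariant form. We let $y$ act by $\Omega+n-1$, where $\Omega\in\g\otimes\gl(V)$ is the fake Casimir element; the shift does not affect the relations. If $\g_1$ kills a $\g_0$-submodule $N$, then $\Omega$ acts on $N\otimes V_\oa$ as the Casimir tensor of $\gl(n)$.

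Let $\theta_aM$ be the generalized $a$-eigenspace of $y$ on $M\otimes V$. The functor $\theta_a$ is exact, and the cup and cap make $\theta_{a-1}$ its right adjoint. By \cite[Proposition 5.7]{CC},
\begin{equation}\label{Eq::theta}
\ch\theta_a\Delta_\mu=\sum_{i:\ \mu_i=a}\big(\ch\Delta_{\mu+\ep_i}+\ch\Delta_{\mu-\ep_i}\big).
\end{equation}
For a \emph{word} $w=(a_1,\dots,a_k)$ in complex numbers, put $\theta_w=\theta_{a_k}\cdots\theta_{a_1}$. We also regard a weight as a word of length $n$.

\begin{lem}\label{lem::word}
Suppose that no two coordinates of $\eta\in\h^*$ differ by $1$. If $\theta_\eta L_\mu\ne0$, then $\mu\in W\eta$.
\end{lem}
\begin{proof}
We have $\theta_\eta\Delta_\mu\neq0$. A coordinate which has been moved once in \eqref{Eq::theta} equals $\eta_i\pm1$ for some $i$, so it cannot be moved again. Hence the $n$ steps use $n$ different coordinates of $\mu$.
\end{proof}

\section{The centre of $\hU$}\label{Sect::centre}

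\subsection{The Harish-Chandra homomorphism}
Fix a basis $(u_k)$ of $U$ as a right $Z_0$-module. Put $N_\la=U\otimes_{U_0}M_\la$. By Lemma \ref{lem::even}(2), for every $\la$,
\begin{equation}\label{Eq::indep}
\text{the maps } M_\la\to N_\la,\ m\mapsto u_k\otimes m, \text{ are linearly independent.}
\end{equation}

\begin{lem}\label{lem::hU}
Multiplication $U\otimes_{Z_0}\mc H^W\to\hU$ is bijective. An element of $\hU$ which kills $N_\la$ for a dense set of $\la$ is zero.
\end{lem}
\begin{proof}
The element $\sum u_k\psi_k$ sends $1\otimes m\in N_\la$ to $\sum\psi_k(\la)u_k\otimes m$. In view of \eqref{Eq::indep}, it remains to show that $\mc H^WU\subset U\mc H^W$.

Let $p_1,\dots,p_n$ be free generators of $Z_0$. Put $q_i(t;\la)=\prod_\gamma(t-p_i(\la+\gamma))$, where $\gamma$ runs over the weights of $\Lambda(\g_\ob)$ with multiplicity. Write $q_i=\sum_l c_{il}(\la)t^l$ with $c_{il}\in Z_0$. The $\g_0$-module $N_\la$ is filtered by the $M_{\la+\gamma}$, so it is killed by $q_i(p_i;\la)$. By \eqref{Eq::indep} we obtain $\sum_lp_i^l\,u\,c_{il}=0$ for all $u\in U$.

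Any $\psi\in\mc H^W$ equals $\Psi(p_1,\dots,p_n)$ with $\Psi$ entire. Division by the monic polynomials $q_i(t_i;\la)$ gives
$$\Psi(t)=\sum_\alpha t^\alpha\psi_\alpha(\la)+\sum_iq_i(t_i;\la)\Psi_i(t,\la).$$
Here the first sum is finite, and all functions are entire and $W$-invariant in $\la$. Let $m$ be a vector in a module from $\mc M$. The map $Z_0\otimes Z_0\ni p\otimes p'\mapsto pup'm$ vanishes on an ideal of finite codimension which contains the $q_i$. Hence $\psi u\,m=\sum_\alpha p^\alpha u\,\psi_\alpha m$.
\end{proof}

Let $A=U^{\g_0}$. It is a finitely generated module over its central subalgebra $Z_0$. By Lemma \ref{lem::hU}, $Z(\hU)\subset A\otimes_{Z_0}\mc H^W$. Each element of $A$ is congruent modulo $U\g_1$ to an element of $Z_0$. It follows that $\xi(z)\in\mc H^W$ for $z\in Z(\hU)$, and that
\begin{equation}\label{Eq::top}
z \text{ acts as }\xi(z)\text{ on every vector killed by }\g_1.
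\end{equation}

\begin{lem}\label{lem::inj}
The homomorphism $\xi$ is injective, and its image lies in $\mc H^{\hW}$.
\end{lem}
\begin{proof}
A central element has the same eigenvalue on all simple modules of a block. So $\xi(z)$ is $2X$-periodic by Lemma \ref{lem::known}(3). Suppose that $\xi(z)=0$. For generic $\mu$ we have $\End(P_\mu)=\C$, so $z$ kills $P_\mu$. For generic $\la$ the module $N_\la$ is projective. Thus $z=0$ by Lemma \ref{lem::hU}.
\end{proof}

\subsection{Meromorphic central elements}
Let $\varphi\in\mc H^{\hW}$. For $M\in\cO$ with generic weights, let $\zeta_M$ be the endomorphism which acts by $\varphi(\nu)$ on the component of $M$ in $\cO_\nu$. We must show that $\zeta$ is the action of an element of $\hU$.

\begin{lem}\label{lem::mero}
There are a non-zero $\delta\in Z_0$ and elements $e_\kappa\in A\otimes_{Z_0}\C[\h^*][\delta^{-1}]$, for $\kappa\in X/2X$, with the following property. Call $\mu$ \emph{very generic} if it is generic and $\delta$ has no zero on $\mu+X$. For $\varphi\in\mc H^{\hW}$, write
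\begin{equation}\label{Eq::z}
z(\mu):=\sum_{\kappa\in X/2X}\varphi(\mu+\kappa)\,e_\kappa(\mu)=\sum_ku_k\psi_k(\mu),\qquad \psi_k\in\delta^{-1}\mc H.
\end{equation}
Then the $\psi_k$ are $W$-invariant, and $\sum u_k\psi_k$ acts as $\zeta_M$ on every $M\in\cO$ with very generic weights.
\end{lem}
\begin{proof}
For $\gamma\in X$, let $S_\gamma(\mu)$ be the $(\mu-\rho)$-weight space of $\Delta_{\mu+\gamma}/\mf n^-\Delta_{\mu+\gamma}$. As a vector space it is the $(-\gamma)$-weight space of $\Lambda(\g_{-1})$. The algebra $A$ acts on it polynomially in $\mu$, and $p\in Z_0$ acts by $p(\mu)$.

Let $\mu$ be generic. By Lemma \ref{lem::even}(2), $A/\m_\mu A$ is the opposite of the endomorphism algebra of the projective module $N_\mu$. Moreover $S_\gamma(\mu)=\Hom_\g(N_\mu,L_{\mu+\gamma})$. So the non-zero $S_\gamma(\mu)$ are pairwise non-isomorphic simple $A$-modules, and $A$ maps onto $\prod_\gamma\End S_\gamma(\mu)$. Consequently
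$$A\otimes_{Z_0}\C(\h^*)\longrightarrow\prod_\gamma\End(S_\gamma)\otimes\C(\h^*)$$
is a surjection of finite-dimensional algebras. Let $e_\kappa$ be an idempotent lifting $\sum_{\gamma\in\kappa}1_{S_\gamma}$, and let $\delta$ be a $W$-invariant common denominator. The very generic weights form a dense set, stable under $W\ltimes X$.

Let $\mu$ be very generic, and write $M[\mu]$ for the subspace of $M$ killed by $\m_\mu$. On $\Delta_{\mu+\gamma}[\mu]=M_\mu\otimes S_\gamma(\mu)$, the idempotent $e_\kappa(\mu)$ acts by $1$ if $\gamma\in\kappa$ and by $0$ otherwise. The projection onto this subspace is given by an element of $Z_0$. So Lemma \ref{lem::known}(4) shows that the same holds on $\Delta_{w(\mu+\gamma)}[\mu]$ for all $w\in W$.

Now let $M\in\cO_\nu$ with $M[\mu]\neq0$. Then $\nu=w(\mu+\gamma)$ for some $w$ and $\gamma$. The composition factors of $M$ are of the form $\Delta_{w(\mu+\gamma')}$ with $\gamma'\in\gamma+2X$. An idempotent which acts by the same scalar on all layers of a filtration is that scalar. Hence $z(\mu)$ acts on $M[\mu]$ by $\varphi(\mu+\gamma)=\varphi(\nu)$.

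In particular, $z(\mu)$ and $z(w\mu)$ agree on $1\otimes M_\mu\subset N_\mu$. By \eqref{Eq::indep} we get $\psi_k(w\mu)=\psi_k(\mu)$. Both assertions follow.
\end{proof}

The following formula is the reason why the $\psi_k$ have no poles.

\begin{lem}\label{lem::tensor}
Let $f$ be an entire function with $f(t+2)=f(t)$, and let $\varphi(\la)=\sum_if(\la_i)$. For every $M\in\cO$ with generic weights,
$$\zeta_{M\otimes V}=\zeta_M\otimes1+f(y+1)-f(y).$$
\end{lem}
\begin{proof}
By naturality we may take $M=P_\mu$. By \eqref{Eq::deep} and \eqref{Eq::theta}, $\theta_aP_\mu=0$ unless $a\in\{\mu_i,\mu_i+2\}$ for some $i$. In that case $\theta_aP_\mu$ is multiplicity-free and lies in $\cO_{\mu+\ep_i}$. A multiplicity-free module has no non-zero nilpotent endomorphism, so $y$ acts on it by $a$. Finally, $\varphi(\mu+\ep_i)-\varphi(\mu)=f(a+1)-f(a)$.
\end{proof}

\subsection{Proof of Theorem A}
By Lemma \ref{lem::inj}, only surjectivity remains. It suffices to show that the functions $\psi_k$ in \eqref{Eq::z} are entire. Indeed, $z=\sum u_k\psi_k$ then lies in $\hU$ and acts as $\zeta$ on $N_\la$ for all very generic $\la$. So it is central by Lemma \ref{lem::hU}, and $\xi(z)=\varphi$.

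First let $\varphi$ be as in Lemma \ref{lem::tensor}. Using a PBW basis, we identify all the $N_\la$ with a single $X$-graded vector space. Its graded pieces are finite-dimensional, and $U$ acts polynomially in $\la$. Say that $\la_0$ is \emph{good} if each matrix entry of $\zeta_{N_\la}$, as a function of very generic $\la$, extends holomorphically to a neighbourhood of $\la_0$. We have
$$\zeta_{N_\la}(u\otimes m)=\sum_k\psi_k(\la)\,uu_k\otimes m.$$
So $\la_0$ is good if all $\psi_k$ are holomorphic at $\la_0$. The converse holds as well. Indeed, by \eqref{Eq::indep} at $\la_0$, finitely many matrix entries determine the $\psi_k$ through a square linear system which is polynomial in $\la$ and invertible at $\la_0$.

Let $\la_1$ be good and let $\gamma\in X$. Choose $l$ such that $\gamma$ is a weight of $V^{\otimes l}$. By Lemma \ref{lem::tensor},
$$\zeta_{N_\la\otimes V^{\otimes l}}=\zeta_{N_\la}\otimes1+\sum_{j=1}^l\big(f(y_j+1)-f(y_j)\big).$$
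On each graded piece the $y_j$ are matrices polynomial in $\la$, and $f$ is entire. Hence the matrix entries of this operator are holomorphic at $\la_1$. In PBW coordinates, the tensor identity
$$N_\la\otimes V^{\otimes l}\cong U\otimes_{U(\mf b_\oa)}(\C_{\la-\rho}\otimes V^{\otimes l})$$
does not depend on $\la$. A $\mf b_\oa$-stable flag in $V^{\otimes l}$ therefore gives a filtration by submodules which is independent of $\la$ and has $N_{\la+\gamma}$ as a layer. Since $\zeta$ preserves submodules, $\la_1+\gamma$ is good.

Every coset of $X$ is Zariski dense. So it contains a point where $\delta\ne0$, and such a point is good. Thus all points are good, and the $\psi_k$ are entire.

It follows that the image of $\xi$ contains $\sum_je^{\pi\ii m\la_j}$ for all $m\in\Z$. These functions generate the algebra $\mc L$ of symmetric Laurent polynomials in the $e^{\pi\ii\la_j}$. For $\varphi\in\mc L$, the element $\xi^{-1}(\varphi)$ acts as $\zeta$ on generic projective modules. So its coefficients are the $\psi_k$, which are therefore entire.

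An arbitrary $\varphi\in\mc H^{\hW}$ is a locally uniform limit of elements of $\mc L$. By \eqref{Eq::z}, the entire function $\delta\psi_k$ depends continuously on $\varphi$. As the ideal $\delta\mc H$ is closed, $\psi_k$ is entire. \qed

\subsection{Proof of Theorem B}
The algebra $A\otimes_{Z_0}\mc H^W$ acts locally finitely on modules in $\mc M$. Hence so does $\xi^{-1}(\mc L)$. This gives the decomposition of $\mc M$, and an action on $\mc M_\chi$ of the completion $\mc L_\chi$ of $\mc L$ at $\chi$.

Let $R=\C[[t_1,\dots,t_n]]$. By Taylor expansion, $\prod_\chi\mc L_\chi$ is the algebra of families $(c_\la)_{\la\in\h^*}$ in $R$ such that
$$c_{w\la}(wt)=c_\la(t),\qquad c_{\la+2\ep_i}=c_\la .$$
Let $c$ lie in the centre of $\mc M$. Restricting $c$ to the top degree part of $K(U_0/U_0\m_\la^l)$ gives a central element of $U_0/U_0\m_\la^l$, that is, an element of $Z_0/\m_\la^l$. In the limit we obtain a family $(c_\la)$ satisfying the first condition. By \eqref{Eq::top}, this construction is left inverse to the map $\prod_\chi\mc L_\chi\to Z(\mc M)$. It remains to show that $(c_\la)$ is periodic and determines $c$.

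Let $N_{\la,R}$ and $\Delta_{\la,R}$ be the deformations of $N_\la$ and $\Delta_\la$ over $R$ in which $\la$ is replaced by $\la+t$. Their weight spaces are free of finite rank, and their reductions modulo ideals of finite codimension lie in $\mc M$. So $c$ acts on them and commutes with all homomorphisms. It acts on $\Delta_{\la,R}$ by $c_\la$.

Extend scalars to an algebraic closure $\mathbb K$ of the fraction field of $R$. As $\mathbb K\cong\C$ abstractly, Section \ref{Sect::pre} applies over $\mathbb K$. The weight $\la+t$ is generic, and the $N_{\mu,\mathbb K}$ with $\mu\in\la+X$ are projective generators of $\cO_{\la+t+X}$. Homomorphisms between them commute with this flat base change. Thus $c$ defines a central element of $\cO_{\la+t+X}$, which is a scalar on each block. This gives $c_{\la+2\ep_i}=c_\la$. It also shows that $c$ kills every $N_{\la,R}$ if all $c_\mu$ vanish.

Finally, $Z_0/\m_\la^l$ embeds in $R/\m_\la^lR$. By \eqref{Eq::indep} and Nakayama's lemma, the homomorphisms $U/U\m_\la^l\to N_{\la,R}\otimes_RR/\m_\la^lR$ have zero common kernel. So if all $c_\mu$ vanish, then $c$ kills the modules $U/U\m_\la^l$. These generate $\mc M$, and hence $c=0$. \qed

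\section{Centres of blocks in $\cO$}\label{Sect::centreO}

\subsection{Projective-injective modules}
Fix $\la\in\h^*$ and let $\mathsf C$ be the coinvariant algebra of $W^{[\la]}$. For $\nu\in\la+X$, put
$$W'_\nu=\{w\in W\mid w\nu-\nu\in2X\}.$$
If $L_\nu\in\cO_\la$, then $W'_\nu\cong\prod_j\mf S_{p_j}\times\mf S_{q_j}$.

\begin{lem}\label{lem::PI}
Every simple submodule of a projective module in $\cO$ has an anti-dominant label. Let $\nu\in\la+X$ be anti-dominant. Then:
\begin{enumerate}
\item The module $I_\nu$ is projective, and $I_\nu\cong K^\vee(I^\oa_\nu)$.
\item The functor $K^\vee$ induces an isomorphism $\mathsf C^{W_\nu}=\End(I^\oa_\nu)\cong\End(I_\nu)$.
\item The image of $Z(\hU)$ in $\End(I_\nu)$ is $\mathsf C^{W'_\nu}$.
\end{enumerate}
\end{lem}
\begin{proof}
Projective modules are free over $U(\mf n^-)$. So if $L_\mu$ embeds in one, then $L^\oa_\mu$ is torsion-free and equals $M_\mu$.

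(1) The module $L_\nu$ embeds in $\Coind_{\g_0}^\g I^\oa_\nu$. The latter is injective. It is also projective, since induction and coinduction from $\g_0$ agree up to a twist. Thus $I_\nu$ is projective. Next, $\Hom_\g(L_\mu,K^\vee(N))=\Hom_{\g_0}(L^\oa_\mu,N)$, so $K^\vee(I^\oa_\nu)$ has socle $L_\nu$ and embeds in $I_\nu$. By Lemma \ref{lem::known}(2) the two modules have the same $\nabla$-multiplicities.

(2) This follows by adjunction, as $I^\oa_\nu$ is the top degree part of $K^\vee(I^\oa_\nu)$.

(3) By \eqref{Eq::top}, a central element $z$ acts on the top degree part as $\xi(z)$. The Taylor expansions at $\nu$ of the functions in $\mc H^{\hW}$ form a dense subspace of $R^{W'_\nu}$. Now apply Theorem A and Lemma \ref{lem::even}(4).
\end{proof}

\subsection{Proof of Theorem C}
Let $c\in Z(\cO_\la)$. Observe that $c$ is non-zero on $I_\nu$ if and only if $L_\nu$ is a composition factor of $cM$ for some $M\in\cO_\la$. Let $\Sigma(c)$ be the union of the $W^{[\la]}$-orbits of the anti-dominant $\nu$ with this property. If $c\ne0$, then $cP\neq0$ for some projective $P$. So $\Sigma(c)\neq\emptyset$ by Lemma \ref{lem::PI}.

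Let $\nu\in\Sigma(c)$ be anti-dominant. By Lemma \ref{lem::PI}(2) and the exactness of $K^\vee$, the module $cI_\nu$ contains $K^\vee(L^\oa_\nu)=\nabla_\nu$. By Lemma \ref{lem::known}(1), it then has all composition factors of $\Delta_{\nu-2\ep_i}$, including the anti-dominant one. Therefore
\begin{equation}\label{Eq::down}
\Sigma(c)-2\ep_i\subset\Sigma(c)\qquad\text{for all } i.
\end{equation}

Choose an anti-dominant $\eta\in W^{[\la]}\la+2X$ in which any two coordinates congruent modulo $2\Z$ are equal. Then $W_\eta=W'_\eta$. By Lemma \ref{lem::PI}, for every $l\geq0$ the composition
$$Z(\hU)\to Z(\cO_\la)\to\End(I_{\eta-2l\omega})\cong\mathsf C^{W_\eta}$$
is surjective. So the kernels of the second map all have the same finite codimension. By \eqref{Eq::down} they decrease with $l$, hence they are all equal. Again by \eqref{Eq::down}, a non-empty $\Sigma(c)$ contains $\eta-2l\omega$ for large $l$. So the kernels are zero.

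Thus $Z(\hU)$ maps onto $Z(\cO_\la)\cong\mathsf C^{W_\eta}$. By Borel's theorem, this ring is $\bigotimes_jH^*(\Gr(p_j,n_j),\C)$. \qed

\section{Equivalences of blocks in $\cO^\fp$}\label{Sect::equiv}

Fix a coset $\Xi=\la+X$, and choose the representative $\la$ to be deep. Put $\mc C=\cO_\Xi(\g)$ and $\mc C'=\cO_\Xi(\fk)$. The results of Section \ref{Sect::pre} apply to $\fk$ factor by factor, with $W^{[\la]}$ in place of $W$.

All words will have letters in $\bigsqcup_j\Gamma_j$. Let $V_j$ be the natural module of $\pe(n_j)$. For $a\in\Gamma_j$, we define $\theta_a$ on $\cO(\fk)$ using $-\otimes V_j$. Then \eqref{Eq::deep} and \eqref{Eq::theta} hold, with the same labels, in $\mc C$ and in $\mc C'$.

\subsection{Projective generators}
Put $Q_w=\theta_w\theta_\la\Delta_\la$ and $Q'_w=\theta_w\theta_\la\Delta'_\la$.

\begin{lem}\label{lem::gen}
The following statements hold in $\mc C$, and likewise in $\mc C'$.
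\begin{enumerate}
\item For each deep $\nu\in\Xi$ there is a word $w$, the same for both categories, with $Q_w\cong P_\nu$.
\item If $x\neq0$ lies in the Grothendieck group, then $[\theta_wx:L_\nu]\ne0$ for some word $w$ and some deep $\nu$.
\item The $Q_w$ are projective generators.
\end{enumerate}
Moreover, $\dim\Hom(Q_w,Q_{w'})=\dim\Hom(Q'_w,Q'_{w'})$ for all words $w,w'$.
\end{lem}
\begin{proof}
(1) Let $\nu=\la-\omega$. By \eqref{Eq::theta}, $\theta_\la\Delta_\la$ has a Verma flag with layers $\Delta_{\nu+\kappa}$ for $\kappa\in S$, each occurring once. If $L_{\nu+\kappa}$ is a quotient, then $\theta_{\nu_1}\cdots\theta_{\nu_n}L_{\nu+\kappa}\ne0$ by adjunction. This forces $\kappa=0$ by Lemma \ref{lem::word}. So $\theta_\la\Delta_\la$ is a quotient of $P_\nu$, and \eqref{Eq::deep} gives $\theta_\la\Delta_\la\cong P_{\la-\omega}$.

The functors $\theta_a$ preserve projectives. If $\nu$ and $\nu+\ep_i$ are any two deep weights, then comparing characters gives
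$$\theta_{\nu_i+2}P_\nu\cong P_{\nu+\ep_i},\qquad \theta_{\nu_i+1}P_{\nu+\ep_i}\cong P_\nu.$$
Such steps connect all deep weights of $\Xi$.

(2) Write $x=\sum c_\mu[L_\mu]$. Let $x_0$ be the sum of the $c_\mu[L^\oa_\mu]$ of highest occurring degree, and write $x_0=\sum a_\mu[M_\mu]$. On top degree parts, $\theta_a$ induces the operator
$$E_a[M_\mu]=\sum_{\mu_i=a}[M_{\mu+\ep_i}].$$
So it suffices to find $w$ and a deep $\nu$ such that $[M_\nu]$ occurs in $E_wx_0$. For $b-a\in\Z_{>0}$, iterated commutators of these operators give
$$E_{a,b}[M_\mu]=\sum_{\mu_i=a}[M_{\mu+(b-a)\ep_i}].$$
Fix $\mu$ with $a_\mu\ne0$. Choose a deep $\nu\in\Xi$ whose coordinates have larger real part than all coordinates occurring in $x_0$. The coefficient of $[M_\nu]$ in $\prod_iE_{\mu_i,\nu_i}x_0$ is $a_\mu$.

(3) By (2) and adjunction, every simple module is a quotient of some $\theta_wP_\nu$ with $\nu$ deep. Now use (1).

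Finally, let $\theta_{w^*}$ be the right adjoint of $\theta_w$. By \eqref{Eq::deep}, $\dim\Hom(Q_w,Q_{w'})=(\theta_{w^*}Q_{w'}:\Delta_{\la-\omega})$. This number is determined by \eqref{Eq::theta}.
\end{proof}

\subsection{Commuting actions}
Let $\mc D$ be the $r$-fold tensor power of $s\mc W$, in the following strict form. Its objects are sequences $c$ of \emph{colours} $1,\dots,r$. It is generated by a copy of $s\mc W$ in each colour and by even crossings $\tau$ of strands of different colours. We impose $\tau^2=1$, and we require every generator to slide through a strand whose colour does not occur in it. Let $\mc B$ be the analogous tensor power of $s\mc B$.

The category $\mc D$ acts on $\fk$-modules by $M\cdot c=M\otimes V_c$, where $V_c=V_{c_1}\otimes\dots\otimes V_{c_k}$. It also acts on $\mc C$, by the next result, whose proof is given in Section \ref{Sect::app}.

\begin{prop}\label{prop::split}
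There is a right action of $\mc D$ on $\mc C$ in which the colour $j$ acts by $\Theta_j=\bigoplus_{a\in\Gamma_j}\theta_a$. Its dot, cap, cup and crossing act by the components of $y,\beta,\beta^*$ and $s$ with all strands in $\Theta_j$.
\end{prop}

We need two theorems from invariant theory. The natural functor from $s\mc B$ to $\pe(m)$-modules is full \cite{DLZ}. If $\mc N_m$ denotes its kernel, then the non-zero proper tensor ideals of $s\mc B$ are exactly
$$\mc N_0\supsetneq\mc N_1\supsetneq\mc N_2\supsetneq\cdots;$$
see \cite[Section 7]{Co2}.

Let $\mc F$ be the category of finite-dimensional weight modules over $\fk$ with weights in $X$. It has enough projectives. They form a tensor ideal stable under duality, and they are summands of sums of modules $V_c$; see \cite{B+1}.

A morphism $\phi\colon c\to c'$ of $\mc D$ acts on $\fk$-modules through an element
$$\pi(\phi)\in\big(U(\fk)\otimes\Hom_\C(V_c,V_{c'})\big)^{\fk}.$$
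Bending strands to the right turns $\phi$ into a morphism with empty target, and this operation is reversible. When the target is empty, $\pi(\phi)$ is a homomorphism $V_c\to U(\fk)$ for the adjoint action.

\begin{lem}\label{lem::pi}
The map $\pi$ is surjective. Its kernel is spanned by compositions $b\circ\phi$ with $b\in\mc B$ and $\pi(b)=0$.
\end{lem}
\begin{proof}
Filter $\mc D$ by the number of dots, and let $o_j=y_1\beta^*$ be the dotted cup of colour $j$. By \eqref{R2} and \eqref{R3}, dots slide freely along strands modulo terms with fewer dots. So, modulo such terms, a morphism with at most $k$ dots is a sum of terms
\begin{equation}\label{Eq::normal}
b\,\varepsilon\circ\big(o_1^{\otimes k_1}\otimes\dots\otimes o_r^{\otimes k_r}\otimes1_c\big),\qquad b\in\mc B,
\end{equation}
one for each $(k_1,\dots,k_r)$ with sum $k$. Here $\varepsilon\in\mc B$ is the idempotent which antisymmetrizes the two legs of each $o_j$, and also the odd factors $o_j$ of equal colour.

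The leading term of $\pi(o_j)$ identifies $\Lambda^2V_j$ with $\pe(n_j)^*$, up to parity. Hence the image of $\pi(\varepsilon)$ is $\bigotimes_jS^{k_j}(\pe(n_j))^*\otimes V_c$. Under this identification, $\pi$ sends \eqref{Eq::normal} to an element whose PBW symbol of degree $k$ is $\pi(b\varepsilon)$.

By fullness every invariant symbol arises in this way, and surjectivity follows by induction on $k$. For a morphism in the kernel, all the $\pi(b\varepsilon)$ vanish. We subtract the terms \eqref{Eq::normal} and again use induction.
\end{proof}

\begin{lem}\label{lem::rank}
Let $Y\in\mc C$ be a non-zero summand of some $\Delta_\la\cdot c$. The morphisms of $s\mc B$ which act by zero on $Y$ in colour $j$ are exactly those in $\mc N_{n_j}$.
\end{lem}
\begin{proof}
These morphisms form a one-sided tensor ideal $\mc N(Y)$. It is two-sided because $s\mc B$ is symmetric.

Suppose that $\mc N(\Delta_\la)\subset\mc N_m$ with $m=n_j+1$. Then $\dim\End(\Theta_j^k\Delta_\la)$ is at least the dimension of the image of $\C\mf S_k$ in $\End((\C^{m|m})^{\otimes k})$. The $k$-th root of the latter tends to $(2m)^2$ \cite{BR}. On the other hand, by \eqref{Eq::deep} and \eqref{Eq::theta},
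$$\dim\End(\Theta_j^k\Delta_\la)=\dim\Hom(\Delta_\la,\Theta_j^{2k}\Delta_\la)\le[\Theta_j^{2k}\Delta_\la:L_\la]\le(2n_j)^{2k}.$$
This contradiction shows that $\mc N(\Delta_\la)\supset\mc N_{n_j}$. Since $1_c\otimes b$ and $b\otimes1_c$ differ by isomorphisms of $\mc B$, we also have $\mc N(Y)\supset\mc N_{n_j}$.

Suppose that this inclusion is strict. Then $\mc N(Y)\supset\mc N_{n_j-1}$. By \cite{BR}, the latter contains a Young idempotent $\varepsilon\in\C\mf S_k$ for the square partition with $k=n_j^2$ boxes.

As $Y$ has a Verma flag, its top degree part contains some $M_\nu$. The subspace $M_\nu\otimes V_\oa^{\otimes k}$ of $Y\otimes V^{\otimes k}$ is stable under the $s_i$ and $y_i$, and it is killed by the $e_i$. On this subspace, the projection onto $\Theta_j^kY$ therefore commutes with the permutation action of $\mf S_k$. On the image of the projection, the crossings of colour $j$ act by permutations.

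Let $\gamma=n_j\sum_{i\in J_j}\ep_i$. By \eqref{Eq::theta}, the kernel of the projection has no Verma layer $M_{\nu+\gamma}$. But $M_\nu\otimes\varepsilon V_\oa^{\otimes k}$ has such a layer. So $\varepsilon$ is non-zero on $\Theta_j^kY$, a contradiction.
\end{proof}

\subsection{Comparison of the two actions}
Let $\mc J$ and $\mc J'$ be the sets of morphisms of $\mc D$ which act by zero on $\Delta_\la$ and on $\Delta'_\la$, respectively. Both are ideals, stable under $\phi\mapsto\phi\otimes1$, and hence under bending strands. Lemmas \ref{lem::pi} and \ref{lem::rank} give
\begin{equation}\label{Eq::kerpi}
\ker\pi\subset\mc J.
\end{equation}

\begin{prop}\label{prop::JJ}
We have $\mc J\subset\mc J'$.
\end{prop}
\begin{proof}
Let $\mf a\subset U(\fk)$ be the span of the matrix entries of all $\pi(\phi)$ with $\phi\in\mc J$. Equivalently, $\mf a$ is the sum of the images of the maps $\pi(\phi)\colon V_c\to U(\fk)$, for $\phi\in\mc J$ with empty target. For the dotted cap $\psi=\beta(y_1-n_j+1)$ of colour $j$, the image of $\pi(\psi)$ is $\pe(n_j)$. By considering $\phi(\psi\otimes1)$ and $\psi(\phi\otimes1)$, we see that $\mf a$ is a two-sided ideal. We must prove that $\mf a\Delta'_\la=0$.

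\smallskip
\emph{Step 1.} Choose idempotents $\varepsilon_j\in s\mc B$ whose images for $\pe(n_j)$ are non-zero projective modules. Put $\varepsilon=\varepsilon_1\otimes\dots\otimes\varepsilon_r\in\mc B$. We claim that $\phi\otimes\varepsilon\in\mc J$ whenever all entries of $\pi(\phi)$ lie in $\mf a$.

Bend $\phi\otimes\varepsilon$ to a morphism $\phi'$ with empty target. Then $\pi(\phi')$ is a homomorphism $V_c\to\mf a$ which factors through a projective object of $\mc F$. Its image lies in the sum of the images of finitely many $\pi(\phi_i)$ with $\phi_i\in\mc J$. By projectivity and fullness, $\pi(\phi')=\sum\pi(\phi_ib_i)$ for some $b_i\in\mc B$. The claim now follows from \eqref{Eq::kerpi}.

\smallskip
\emph{Step 2.} Let $w=(a_1,\dots,a_k)$ be a word with $\theta_w\Delta_\la\ne0$. We claim that some $L'_\mu$, with $\mu\in\h^*$, satisfies $\mf aL'_\mu=0$ and $\theta_wL'_\mu\neq0$.

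Let $c$ be the colour sequence of $w$. Let $p$ be a polynomial in the dots which projects $\Delta_\la\cdot c$ onto $\theta_w\Delta_\la$. Then $p^2-p$ and $(y_i-a_i)^lp$ lie in $\mc J$ for large $l$. So for every $M\in\cO(\fk)$ killed by $\mf a$, the morphism $p$ acts on $M\otimes V_c$ as an idempotent with image inside $\theta_wM$.

Applying Lemma \ref{lem::rank} to one colour after another gives $p\otimes\varepsilon\notin\mc J$. By Step 1, $p$ acts on $(U(\fk)/\mf a)\otimes V_c$ as a non-zero idempotent. Its image is a finitely generated Harish-Chandra bimodule over $U(\fk_\oa)$. By Lemma \ref{lem::even}(3), there is a Verma $\fk_\oa$-module $N$ such that $p$ is non-zero on $M\otimes V_c$, where $M=(U(\fk)/\mf a)\otimes_{U(\fk_\oa)}N$. Some composition factor of $M$ has the required properties.

\smallskip
\emph{Step 3.} Choose $\eta\in\Xi$ which is constant on each $J_j$. By \eqref{Eq::theta}, there is a word $v$ such that $\Delta_\eta$ is a layer of $\theta_v\theta_\la\Delta_\la$. Then $\theta_\eta\theta_v\theta_\la\Delta_\la\neq0$. Step 2 provides $L'_\mu$ with
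$$\mf aL'_\mu=0,\qquad \theta_\eta\theta_v\theta_\la L'_\mu\ne0.$$
By Lemma \ref{lem::word}, we have $\mu\in W^{[\la]}\la$, and $L'_\eta$ is a composition factor of $\theta_v\theta_\la L'_\mu$.

Since $\eta$ is anti-dominant, $L'_\eta$ has maximal Gelfand--Kirillov dimension. Hence so do $L'_\mu$ and its top degree part. Thus $\mu$ is anti-dominant, and $L'_\mu=\Delta'_\mu$. By Lemma \ref{lem::known}(4), $\mf a$ kills $\Delta'_\la$.
\end{proof}

\begin{lem}\label{lem::full}
Every homomorphism $\Delta'_\la\otimes V_c\to\Delta'_\la\otimes V_{c'}$ which factors through a projective object of $\mc C'$ is induced by a morphism of $\mc D$.
\end{lem}
\begin{proof}
Let $\Lambda=\Lambda(\fk_{-1})$, and let $\overline U$ be the quotient of $U(\fk_\oa)$ by the central character of $\la$. By Lemma \ref{lem::even}(2), the ad-finite endomorphisms of $\Delta'_\la$ form the algebra $\mc E=\End(\Lambda)\otimes\overline U$. We first show that $U(\fk)\to\mc E$ is surjective.

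The projection $t$ onto the top degree is a polynomial in $d$, and $\mc E=\Lambda\cdot t\mc E$. So it suffices to show that the Harish-Chandra bimodule $B=t\mc E/tU(\fk)$ is zero. If not, Lemma \ref{lem::even}(3) gives a non-zero homomorphism of left modules $B\to N$, where $N$ is a simple highest weight $\overline U$-module. Now $\Hom_{\overline U}(t\mc E,N)=\Lambda\otimes N=K(N)$. We obtain a non-zero vector $v\in K(N)$ with $tU(\fk)v=0$. But no two coordinates of $\la$ differ by $1$, so $K(N)$ is simple by Lemma \ref{lem::known}(2). This is a contradiction.

Let $E,E'\in\mc F$, with one of them projective. A homomorphism $\Delta'_\la\otimes E\to\Delta'_\la\otimes E'$ is the same as a homomorphism from the projective module $E\otimes E'^*$ to $\mc E$. So it lifts to $U(\fk)$.

Finally, $V_{c'}$ is a quotient of a projective $E\in\mc F$. A homomorphism as in the statement therefore factors through $\Delta'_\la\otimes E$. Both factors lift to $U(\fk)$, and Lemma \ref{lem::pi} applies to their product.
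\end{proof}

\subsection{Proof of Theorem D}
For each word $w$, choose a polynomial $p_w$ in the dots which acts as the projection onto $Q_w$ in $\mc C$, and onto $Q'_w$ in $\mc C'$. By Proposition \ref{prop::JJ} and Lemma \ref{lem::full}, we have maps
$$\Hom(Q_w,Q_{w'})\hookleftarrow p_{w'}(\mc D/\mc J)p_w\twoheadrightarrow p_{w'}(\mc D/\mc J')p_w=\Hom(Q'_w,Q'_{w'}).$$
The outer spaces have the same dimension by Lemma \ref{lem::gen}, so both maps are bijective. These bijections respect composition and the functors $\theta_a$. Since the $Q_w$ and the $Q'_w$ are projective generators, we obtain an equivalence $\Phi\colon\mc C\to\mc C'$ with $\Phi Q_w\cong Q'_w$ and $\Phi\theta_a\cong\theta_a\Phi$.

By Lemma \ref{lem::gen}(1), $\Phi L_\nu\cong L'_\nu$ for deep $\nu$. For such $\nu$ and any word $w$, \eqref{Eq::deep} and \eqref{Eq::theta} give
$$[\theta_w\Phi\Delta_\mu:L'_\nu]=[\theta_w\Delta_\mu:L_\nu]=[\theta_w\Delta'_\mu:L'_\nu].$$
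By Lemma \ref{lem::gen}(2), $\Phi\Delta_\mu$ and $\Delta'_\mu$ have the same composition factors.

Write $\Phi L_\mu\cong L'_{\mu'}$, and let $\le$ be the order on $\Xi$ defined by the roots of $\mf b$. Then $L'_{\mu'}$ occurs in $\Delta'_\mu$, and $L_\mu$ occurs in $\Delta_{\mu'}$. So $\mu'\le\mu\le\mu'$, that is, $\Phi L_\mu\cong L'_\mu$. In either category, the Verma module labelled by $\mu$ is the projective cover of its simple quotient in the Serre subcategory with labels $\le\mu$. Hence $\Phi\Delta_\mu\cong\Delta'_\mu$.

Finally, suppose that $\cO^\fp_\Xi(\g)\neq0$. Then the Levi subalgebra of $\fp$ lies in $\fk$. The two parabolic categories are the Serre subcategories of $\mc C$ and $\mc C'$ defined by the same set of $\fp$-dominant labels, so $\Phi$ identifies them. \qed

\subsection{Proof of Theorem E}
Tensoring with a one-dimensional $\pe(n_j)$-module shifts all coordinates in $J_j$ by an arbitrary common scalar. A shift by $1$ interchanges $p_j$ and $q_j$. So Theorem D and Lemma \ref{lem::known}(3) show that $\cO_\la$ depends only on the type of $\la$.

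Conversely, we recover the type from the category. By Lemma \ref{lem::PI}, the indecomposable projective-injective objects are the $I_\nu$ with $\nu$ anti-dominant. Choose one, $I$, with $\dim\End(I)$ maximal. Then $\nu$ is regular and
$$\End(I)=\mathsf C=\bigotimes_j\mathsf C_j,$$
where $\mathsf C_j$ is the coinvariant algebra of $\mf S_{n_j}$. By Theorem C and Lemma \ref{lem::PI}(3), the image of $Z(\cO_\la)$ in $\mathsf C$ is $\mathsf Z=\bigotimes_j\mathsf C_j^{\mf S_{p_j}\times\mf S_{q_j}}$. Passing to the associated graded of the radical filtration, we see that the category determines the pair $\mathsf Z\subset\mathsf C$ of graded algebras.

The degree one part of $\mathsf C$ is $E=\bigoplus_{n_j\ge2}E_j$, with $\dim E_j=n_j-1$. The quadratic relations of $\mathsf C$ are spanned by non-degenerate elements of the spaces $S^2E_j$, one for each $j$. View these relations as maps $E^*\to E$. Then the $E_j$ are their minimal non-zero images. So we recover the numbers $n_j\ge2$ and the subalgebras $\mathsf C_j$. The number $\dim(\mathsf Z\cap\mathsf C_j)=\binom{n_j}{p_j}$ then determines $\{p_j,q_j\}$.

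It remains to find $n$, which gives the number of $j$ with $n_j=1$. The $\nabla$-flag of $I$ has length $\dim\End(I)$. By Lemma \ref{lem::known}(1) and (2), each $\nabla_\mu$ has exactly $2^n$ anti-dominant composition factors. Therefore
$$\sum_{\nu'\ \text{anti-dominant}}\dim\Hom(I,I_{\nu'})=2^n\dim\End(I).$$
Both the sum and $\dim\End(I)$ depend only on the category, and hence so does $n$. \qed

\section{Appendix}\label{Sect::app}

\subsection{Components of the crossing}
Let $M\in\mc C$. The dots on $M\otimes V^{\otimes k}$ commute. They lie in a finite-dimensional algebra and have eigenvalues in $\bigsqcup_j\Gamma_j$. So we may substitute them into any function which is given by a formal power series at each point of the spectrum. In particular, we may divide by $y_a-y_b+m$, for $m\in\Z$, when the two strands have different colours.

Caps and cups join equal colours. The element $y_2-y_1$ acts by $1$ next to a cap and by $-1$ next to a cup. Hence for every function $F$ of the dots,
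\begin{equation}\label{Eq::bubble}
\beta_aF\beta_a^*=0.
\end{equation}

For a morphism of the form $e$, let $x$ denote $y_1$ on the source and let $x'$ denote $y_2$ on the target. Then $y_2=x+1$ on the source and $y_1=x'+1$ on the target. The last two relations in \eqref{R3} determine every component $(i,j)\to(k,l)$ of $s$ with $(k,l)\ne(j,i)$. They show that, with $i\ne j$, the only non-zero components are
\begin{align*}
\sigma&\colon(i,i)\to(i,i), & t&\colon(i,j)\to(j,i),\\
E=\frac{e}{x'-x}&\colon(i,i)\to(j,j), & D=\frac1{y_2-y_1}&\colon(i,j)\to(i,j).
\end{align*}
Moreover $ty_1=y_2t$ and $ty_2=y_1t$. From $s^2=1$ we get
$$t^2=1-D^2=h(y_1-y_2)^{-1},\qquad\text{where } h(u)=\frac{u^2}{u^2-1}.$$

The coset $\Gamma_i-\Gamma_j$ does not meet $\Z$, so $h$ is invertible at each of its points. For $i<j$ we can therefore solve $f_{ij}(u)f_{ij}(u-1)=h(u)$ recursively on this coset, starting from the series $1$ at one point. Put $f_{ji}(u)=f_{ij}(-u-1)$. As $h$ is even, for all $i\ne j$ we have
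\begin{equation}\label{Eq::f}
f_{ji}(u)=f_{ij}(-u-1),\qquad f_{ij}(u)f_{ij}(u-1)=f_{ij}(u)f_{ji}(-u)=h(u).
\end{equation}
We define $\tau=t\,f_{ij}(y_1-y_2)$ on the colours $(i,j)$.

\subsection{Proof of Proposition \ref{prop::split}}
We check the defining relations of $\mc D$ in four cases.

\smallskip
{\bf Case (I): relations in one colour.}
Take the components of \eqref{R1}--\eqref{R3} in which all external strands have colour $i$. In $s^2=1$, $s\beta^*=-\beta^*$ and $\beta s=\beta$, the terms involving another colour are $EE$, $E\beta^*$ and $\beta E$. In the braid relation they are $E_1D_2E_1$ and $E_2D_1E_2$. All of these vanish by \eqref{Eq::bubble}.

No other colour occurs in the snake relations, in $s_2\beta_1^*=s_1\beta_2^*$, in $\beta y_2=\beta(y_1+1)$, or in $y_2s-sy_1=1+e$. Multiplying the component of the last relation by $\sigma$ gives $y_2=\sigma y_1\sigma+\sigma+e$. So all relations of $s\mc W$ hold with $\sigma$ in place of $s$.

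\smallskip
{\bf Case (II): dots and mixed crossings.}
Dots slide through $\tau$, and $\tau^2=1$ by \eqref{Eq::f}. For three distinct colours, the component $(i,j,k)\to(k,j,i)$ of the braid relation is $t_1t_2t_1=t_2t_1t_2$. Replacing $t$ by $\tau$ multiplies both sides by the same function of the dots.

\smallskip
{\bf Case (III): cups and caps.}
The component $(j)\to(i,j,i)$ of $s_2\beta_1^*=s_1\beta_2^*$ is $t_2\beta_1^*=t_1\beta_2^*$. On the target of this morphism, $y_3=y_1-1$. Replacing $t$ by $\tau$ multiplies the two sides by $f_{ij}(y_3-y_2)$ and $f_{ji}(y_2-y_1)$. These agree by \eqref{Eq::f}. Thus
\begin{equation}\label{Eq::cup}
\tau_1\tau_2\beta_1^*=\beta_2^*.
\end{equation}
Likewise $\beta_1t_2=\beta_2t_1$ on $(i,j,i)$, and $y_3=y_1+1$ on the source. The two factors are now $f_{ji}(y_2-y_3)$ and $f_{ij}(y_1-y_2)$, which again agree.

\smallskip
{\bf Case (IV): sliding $\sigma$.}
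It remains to prove that $\tau_1\tau_2\sigma_1=\sigma_2\tau_1\tau_2$ as maps $(i,i,j)\to(j,i,i)$. Write $\tau_1\tau_2=TG$, where
$$T=t_1t_2,\qquad G=f_{ij}(y_1-y_3)f_{ij}(y_2-y_3).$$
The relevant component of the braid relation is
$$T\sigma_1+D_1E_2E_1=\sigma_2T+E_2E_1D_2.$$

Let $N$ be the corresponding component of $e_2e_1=\beta_2^*\beta_1$. On $N$, the dots of the source are $(x,x+1,z)$ and those of the target are $(z,x'+1,x')$. Between $e_1$ and $e_2$ they are $(z,z-1,z)$. Put $u=x+1-z$ and $v=x'+1-z$. Then $E_1$ and $D_2$ each contribute a factor $-1/u$, while $E_2$ and $D_1$ each contribute $1/v$. On the source, $G=h(u)$ by \eqref{Eq::f}. Therefore
\begin{equation}\label{Eq::first}
(T\sigma_1-\sigma_2T)G=\frac{u+v}{u^2v^2}\,h(u)\,N.
\end{equation}

For a symmetric function $F(y_1,y_2)$, we have
$$F\sigma-\sigma F=\frac{F(x'+1,x')-F(x,x+1)}{x'-x}\,e.$$
Indeed, for $y_1+y_2$ and $y_1y_2$ this follows from \eqref{R3}, and the general case follows by the Leibniz rule. We apply it to $G$, noting that $y_3$ commutes with $\sigma_1$. By \eqref{Eq::cup} we have $h(v)\,Te_1=TGe_1=N$. Hence
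\begin{equation}\label{Eq::second}
T(G\sigma_1-\sigma_1G)=\frac{h(v)-h(u)}{(v-u)\,h(v)}\,N=-\frac{u+v}{u^2v^2}\,h(u)\,N.
\end{equation}
Adding \eqref{Eq::first} and \eqref{Eq::second} gives $TG\sigma_1=\sigma_2TG$, as required. \qed

\end{document}
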